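# Transport Indices of Clean Metals from the Geometry of the Fermi Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the low-temperature conductivity of a clean Fermi liquid from the linearized kinetic equation with many-particle collisions. The Fermi surface may have any number of open or closed sheets. Each collision transfers a definite amount of certain slow charges, and an electric field produces these charges in a definite ratio. We prove that $\sigma\sim T^{2-2n}$, where $n$ is the lowest order at which the transfers can combine to cancel what the field produces, and we obtain the asymptotic coefficient. Kinematic thresholds and the two-dimensional case $n=2$ are excepted. For a convex pocket, the indices are given by the successive minima of the reciprocal lattice, and the filling bounds their product. For open sheets and incommensurate valleys, they obey Diophantine laws.

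## 1. Introduction

The Fermi liquid is now commonly regarded as a fixed point of the renormalization group [1]. Nayak and Wilczek [2] observed that its dc conductivity, which is infinite at the fixed point, is controlled by dangerous irrelevant operators. They proposed the form $\sigma\sim T^{-(1+\lambda)}$, with a single index $\lambda$ fixed by the leading operator able to degrade a current. Four-fermion umklapp scattering gives $\lambda=1$. They noted that higher operators take over when the Fermi surface is small, but did not find the resulting index.

The leading operator is not always the one that matters. Rosch and Andrei showed that it may conserve a pseudo-momentum which overlaps with the current [3,4]. The most complete account of the consequences for Fermi liquids which we know is [4,5]. For a small pocket, or a pair of nearly flat sheets, it gives $\sigma\sim T^{2-2n}$, with $n$ the least number of particles satisfying a certain kinematic inequality. This estimate uses one trial function in a variational principle, so it bounds $\sigma$ only from below. Moreover, the inequality is necessary but not sufficient, and we will give an example in which it yields the wrong exponent. Two related ideas should be mentioned. The topology of the Fermi surface has long been known to matter for phonon-limited transport [6]. The overlap of the current with emergent conserved charges has been understood as an anomaly [7].

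Here we determine the index for Fermi surfaces of arbitrary topology, by proving upper and lower bounds which match. In general there are $d$ indices in $d$ dimensions. Their evaluation is a problem in the geometry of numbers, which we treat for a convex pocket, for two open sheets, and for two valleys. Our starting point is the kinetic equation for quasiparticles. We do not derive it from a Hamiltonian, but we make no approximation in solving it.

## 2. Basic Framework

*The Kinetic Equation.* Let $d=2$ or $3$, and let $\Gamma$ be the reciprocal lattice. The Fermi surface $F$ consists of finitely many smooth sheets in the Brillouin torus, possibly from different bands. On it the energy $\epsilon$ vanishes and the velocity $v$ does not. We keep the states in a shell $|\epsilon|\le\Lambda$, with $\Lambda$ sufficiently small but independent of $T$. A state $k$ is labelled by a point $p\in F$ and by $x=(\epsilon-\mu)/T$. We write

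$$d\Omega_\epsilon=\frac{2\,dS}{(2\pi)^d|v|},\qquad u(x)=\frac1{2\cosh(x/2)},$$

where $dS$ is the area element at energy $\epsilon$.

The deviation from local equilibrium is $-f'(\epsilon)\phi$, where $f$ is the Fermi function and $\phi$ is independent of spin. Its norm, and its current along a field $E$, are

$$\|\phi\|^2=\int dx\,u^2\int d\Omega_0\,\phi^2,\qquad J_E(\phi)=\int dx\,u^2\int d\Omega_\epsilon\,(E\cdot v)\,\phi .\tag{1}$$

A collision of order $m$ has $m$ outgoing particles, with $s_i=1$, and $m$ incoming ones, with $s_i=-1$, such that $\sum s_ik_i\in\Gamma$. At fixed energies $\epsilon=(\epsilon_1,\dots,\epsilon_{2m})$, its angular measure is

$$d\Pi_\epsilon=\sum_{G\in\Gamma}\delta\Big(\sum s_ik_i-G\Big)\prod_i d\Omega_{\epsilon_i}.$$

Put $\Delta\phi=\sum s_i\phi(k_i)$. When energy is conserved, the occupation factors combine into $\prod u(x_i)$. The quadratic form of the collision operator is therefore

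$$Q=\sum_{m=2}^{N}T^{2m-2}Q_m,\qquad 
Q_m[\phi]=\int\prod_i dx_i\,u(x_i)\;\delta\Big(\sum s_ix_i\Big)\int d\Pi_\epsilon\,W_m\,(\Delta\phi)^2 .\tag{2}$$

Here $W_m$ is the spin-summed transition rate, with numerical factors absorbed. The integer $N$ is fixed, and larger than all the orders $n(E)$ defined below. The conductivity is given exactly by the variational principle [8]

$$\sigma(E)\equiv E\cdot\sigma E=\sup_\phi\frac{J_E(\phi)^2}{Q[\phi]} .\tag{3}$$

Our lower bounds use smooth $\phi$, and our upper bounds hold for all square-integrable $\phi$. The letters $c,C$ denote positive constants independent of $T$.

*Assumptions.* Call a collision *regular* if two of its velocities are not parallel; antiparallel vectors count as parallel. The tangent planes of such a pair span momentum space. The other particles, and all the energies, can then be varied freely while the pair takes up the recoil. Thus $\Pi_\epsilon$ is a smooth positive measure on the regular collisions. For $m=2$ we integrate over these. For $m\ge3$ the delta function is defined as the limit of its Fejér smoothing, which will be shown to exist.

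We make two assumptions.

(i) The Fermi surface is curved. For $d=3$, the principal curvatures never vanish together, and there is a patch on which neither vanishes. For $d=2$, the curvature has only simple zeros.

(ii) There are no accidental selection rules. The $W_m$ are continuous, nonnegative and independent of $T$. They are symmetric in the incoming particles, in the outgoing particles, and under exchange of the two sets. If a collision on $F$ contains a non-parallel pair which does not include particle 1, then $W_m>0$ at arbitrarily nearby collisions on $F$ with the same $k_1$.

The second assumption allows the zeros required by the Pauli principle.

*Slow Charges.* Let $\mathcal A$ be the space of single-valued functions $a(k)$ on the shell whose gradient is a constant vector $b$, the same on every sheet. We identify functions which differ by an overall constant. This space is finite-dimensional. It consists of the relative particle numbers of the sheets, and the components of momentum perpendicular to all open directions of $F$.

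Each collision defines a linear functional $\tau(a)=\Delta a$ on $\mathcal A$, which we call its *transfer*. The transfer is unchanged when the collision is deformed continuously, since $d\,\Delta a=b\cdot\sum s_i\,dk_i=0$. By compactness there are finitely many transfers at each order. For small $\Lambda$, those which occur in the shell are just those which occur on $F$.

Let $V_n\subset\mathcal A^*$ be the span of the transfers of collisions on $F$ of order at most $n$. Let $V_n^{\rm reg}$ be the span obtained from regular collisions alone. Any collision is made regular by adding a suitable spectator, so

$$V_n^{\rm reg}\subset V_n\subset V_{n+1}^{\rm reg}.\tag{4}$$

We say that the metal is *off threshold* if $V_n^{\rm reg}=V_n$ for all $n$.

For large $n$, $V_n$ is all of $\mathcal A^*$. To see this, note that two particles with non-parallel velocities in a small patch can absorb any sufficiently small momentum while staying in the patch. Enough such pairs can absorb any momentum. Now suppose that every collision conserves $a$. Absorbing $G\in\Gamma$ gives $b\cdot G=0$, so $b=0$ and $a$ is constant on each sheet. Moving one particle between two sheets, and absorbing the recoil, shows that these constants agree.

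*The Drive.* The field produces slow charges at the rate

$$j_E(a)=\int_F d\Omega_0\,(E\cdot v)\,a .\tag{5}$$

This is the anomaly of [7], restricted to $\mathcal A$; for pseudo-momenta it appears in [4,5]. Each energy surface bounds a region of the torus, so $\int d\Omega_\epsilon\,v=0$. Hence $j_E$ is well defined on $\mathcal A$, and $J_E$ vanishes on all functions of energy alone.

Let $\mathcal N(\epsilon)$ be the number of states per unit volume below $\epsilon$. The divergence theorem gives

$$\int d\Omega_\epsilon\,(E\cdot v)\,a=j_E(a)+(E\cdot b)\,[\mathcal N(\epsilon)-\mathcal N(0)].$$

We work at fixed density, so that $\mu=O(T^2)$ is determined by $\int dx\,u^2[\mathcal N(\epsilon)-\mathcal N(0)]=0$. Then

$$J_E(a)=Z\,j_E(a),\qquad Z=\int dx\,u^2\to1 .\tag{6}$$

It is important that (6) is exact. Even a small correction to the direction of $j_E$ could couple the field to a much slower charge.

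## 3. Collisions near the Fermi Surface

We now show that every mode other than the slow charges, particle number and energy is relaxed by collisions of order

$$m_0=2\quad(d=3),\qquad m_0=3\quad(d=2).$$

The compactness method and the study of collision invariants are classical in kinetic theory [9]. What we need is an estimate uniform as $T\to0$.

*Phase Space.* For smooth $h$, let $\hat h(X)=\int d\Omega_\epsilon\,h\,e^{ik\cdot X}$, where $X$ runs over the direct lattice. Smooth measures on a hypersurface whose order of contact with hyperplanes is at most $r$ have Fourier transforms $O(|X|^{-1/r})$. Where the Gaussian curvature is nonzero, the bound is $O(|X|^{-(d-1)/2})$. Both estimates are uniform under small smooth deformations [10]. By (i),

$$|\hat h(X)|\le C|X|^{-\alpha},\qquad \alpha=\tfrac12\ \ (d=3),\quad\alpha=\tfrac13\ \ (d=2).$$

We also have $\sum_{|X|\le L}|\hat h|^2\le CL$. Indeed, $\sum e^{-X^2/L^2}|\hat h|^2$ is a double surface integral of a periodized Gaussian, of height $O(L^d)$ and width $O(1/L)$.

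The region $L<|X|\le 2L$ therefore contributes $O(L^{1-\alpha(t-2)})$ to $\sum|\hat h|^t$. This sum converges uniformly for $t\ge5$ if $d=3$, and for $t\ge6$ if $d=2$.

Now $\int d\Pi_\epsilon\prod h_i(p_i)$ is proportional to $\sum_X\prod\hat h_i(s_iX)$. Sums of such products are dense in the continuous functions. Hölder's inequality then gives the following facts.

(a) For $m\ge3$, the measure $\Pi_\epsilon$ exists, has bounded mass, and is weakly continuous in $\epsilon$.

(b) For $m>m_0$, its one-particle marginals have bounded densities, since $2m-1$ factors suffice for convergence.

(c) For $m=2$ and $d=3$, the integral $\int d\Pi_\epsilon\,h(p_1)$ is bounded if $h\ge0$ is supported in a patch of nonzero Gaussian curvature. Here the region $|X|\sim L$ contributes $O(L^{-1}L^{-1/2}L)$.

*Good Collisions.* Call a collision *good* if it contains two disjoint non-parallel pairs. Any one of its particles can then be moved freely, so the one-particle marginals are bounded in its neighborhood, at every order.

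Every regular collision on $F$ is a limit of good ones. We let its non-parallel pair take the recoil, and move a third particle until its velocity is not parallel to that of a fourth; (i) makes this possible. By (ii) we may also arrange that $W_m>0$.

Let $\mathcal U$ be a small neighborhood of such a good collision, with the $x_i$ restricted to a bounded range. Let $\|\cdot\|_{\mathcal U}$ be the $L^2$ norm for the measure in (2), including $W_m$, restricted to $\mathcal U$. The mass of $\mathcal U$ has a positive limit as $T\to0$, and for any $\phi$,

$$\|\Delta\phi\|_{\mathcal U}^2\le Q_m[\phi],\qquad \|\Delta\phi\|_{\mathcal U}\le C\|\phi\| .\tag{7}$$

*An Averaging Operator.* Take $m=m_0$. Through every $p\in F$ there is a collision with $p_1=p$ which, for each $i\ge2$, contains a non-parallel pair avoiding both 1 and $i$.

For $d=2$, take the forward collision $(p,p',p'';p,p',p'')$ with $v(p')\nparallel v(p'')$. For $d=3$, choose $p'$ in the curved patch with $v(p')\nparallel v(p)$, and take $(p,p';p+q,p'-q)$. The allowed $q$ form a smooth curve through $0$. For small $q\neq0$ the last three velocities are pairwise non-parallel, because the Gauss map is locally one-to-one at $p'$. In either case, (ii) lets us assume $W_m>0$.

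Since $F$ is compact, finitely many smooth bumps around such collisions have a sum whose marginal in $p_1$ is everywhere positive. Divide the sum by this marginal. For small $\Lambda$ we obtain a smooth weight $0\le\chi\le CW_m$ with two properties. The marginal of $\chi\,d\Pi_\epsilon$ in $p_1$ is $d\Omega_0$. Its marginal in $(p_1,p_i)$ has a density $\kappa_i(p_1,p_i;\epsilon)$ which is smooth in all its arguments.

Next we distribute the energy. Let $r=2m-1\ge3$ and $s_1=1$, and put

$$x_i=-s_i\Big(\frac{x_1}{r}+z_i\Big)\quad(i\ge2),\qquad \sum_{i\ge2}z_i=0 .$$

Give $z$ a smooth probability density $\zeta$ supported in $|z_i|\le1$. Energy is conserved, all the particles lie in the shell for small $T$, and

$$\prod_i u(x_i)\ge c\,e^{-|x_1|}\ge c\,u(x_1)^2 .\tag{8}$$

The average of $\Delta\phi$ over these collisions, at fixed $(p_1,x_1)$, is $\phi-\mathcal K_T\phi$, where

$$\mathcal K_T\phi(p_1,x_1)=-\sum_{i\ge2}s_i\int dz\,\zeta(z)\int d\Omega_0(p')\,\kappa_i(p_1,p';\epsilon)\,\phi(p',x_i).$$

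The Schwarz inequality, (8), and $\chi\le CW_m$ give

$$\|\phi-\mathcal K_T\phi\|^2\le C\,Q_{m_0}[\phi].\tag{9}$$

Extend all functions by zero outside the shell, so that they lie in one Hilbert space for all $T$. The kernel of $\mathcal K_T$, with respect to $d\Omega_0\,dx'$, is uniformly bounded. It is supported where $|x'|$ is within $1$ of $|x|/r$. As $T\to0$ it converges pointwise to a smooth kernel $\mathcal K_0$. After integration over $x'$, the Hilbert–Schmidt integrand is dominated by

$$C\,u(x)^2/u(x/r)^2\le C'e^{-2|x|/3}.$$

Hence $\mathcal K_0$ is compact, and $\mathcal K_T\to\mathcal K_0$ in norm.

*Collision Invariants.* Suppose that $\phi(p,x)$ is smooth, and that $\Delta\phi=0$ for all good collisions of order $m_0$ on $F$ whenever $\sum s_ix_i=0$. We show that $\phi$ is a slow charge plus a linear function of $x$.

A forward collision containing non-parallel $v(p)$ and $v(p')$ is good. Shifting energy between these two particles gives $\partial_x\phi(p,x)=\partial_x\phi(p',x')$ for all $x,x'$. Any two points have a third whose velocity is parallel to neither. So $\partial_x\phi$ is a constant, and $\phi=c_1x+g(p)$.

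Now displace the outgoing particles by tangent vectors $t_i$ with $\sum t_i=0$. This variation is tangent to the manifold of collisions, so $\sum dg(t_i)=0$.

For $d=2$, fix two points with independent tangents, and define $b$ by $dg(t)=b\cdot t$ at both. A tangent vector at any third point can be written as $-t_1-t_2$. The same formula therefore holds there.

For $d=3$, the condition says that $dg_p$ and $dg_{p'}$ agree on $v(p)\times v(p')$. Fix three points with independent velocities $v_1,v_2,v_3$. Define $b$ by the common values of $dg$ on the basis $v_i\times v_j$. Then $dg(t)=b\cdot t$ at these three points. At any other point the vectors $v\times v_i$ span the tangent plane, so the formula holds there too.

In both cases $g$ is the restriction to $F$ of a function with constant gradient $b$.

*The Fast Modes.* We can now show that, for small $T$, every $\phi$ may be written as

$$\phi=a+c_0+c_1x+\eta,\qquad a\in\mathcal A,\qquad\|\eta\|^2\le C\,Q_{m_0}[\phi],\tag{10}$$

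with real numbers $c_0,c_1$.

Suppose not. Then along some sequence $T\to0$ there are unit vectors $\phi_T$, orthogonal to all $a+c_0+c_1x$, with $Q_{m_0}[\phi_T]\to0$. Pass to a weakly convergent subsequence. By (9) and the compactness of $\mathcal K_0$, it converges strongly to a unit vector $\phi=\mathcal K_0\phi$, which is smooth. By (7),

$$\|\Delta\phi\|_{\mathcal U}\le Q_{m_0}[\phi_T]^{1/2}+C\|\phi-\phi_T\|\to0 .$$

Thus $\Delta\phi$ vanishes at the good collisions with $W_{m_0}>0$, and by continuity at all good collisions. It follows that $\phi=a|_F+c_0+c_1x$. But $a\to a|_F$ in norm as $T\to0$, so $\phi$ is also orthogonal to all such functions. This contradiction proves (10).

## 4. Conductivity of a Clean Fermi Liquid

For $E\ne0$, define

$$n(E)=\min\{\,n\ge2:\ j_E\in V_n\,\}.\tag{11}$$

We claim that, off threshold and for $n=n(E)\ge m_0$,

$$c\,T^{2-2n}\le\sigma(E)\le C\,T^{2-2n}\tag{12}$$

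at low temperature. The index of [2] is thus $\lambda(E)=2n(E)-3$. In three dimensions the condition $n\ge m_0$ always holds. If $n>m_0$, we claim further that

$$\lim_{T\to0}T^{2n-2}\sigma(E)=\max\{\,j_E(a)^2:\ a\in V_{n-1}^\perp,\ R_n(a)\le1\,\}.\tag{13}$$

Here $V_{n-1}^\perp$ is the space of slow charges conserved by all collisions of lower order, and

$$R_n(a)=\gamma_n\int d\Pi_0\,W_n\,(\Delta a)^2,\qquad
\gamma_n=\int\frac{dt}{2\pi}\Big(\frac{\pi}{\cosh\pi t}\Big)^{2n}=\frac{(2\pi)^{2n-2}\,(n-1)!^2}{(2n-1)!}.$$

The number $\gamma_n$ is the energy integral in (2), evaluated by Fourier transformation.

The maximum in (13) is positive because $j_E\notin V_{n-1}$. It is finite because an $a\in V_{n-1}^\perp$ with $R_n(a)=0$ is annihilated by $V_n^{\rm reg}=V_n$, and hence by $j_E$.

*Lower Bound.* Let $n\ge3$, and use $a\in V_{n-1}^\perp$ as a trial function. Then $Q_m[a]=0$ for $m<n$. By (a) and dominated convergence,

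$$Q[a]=T^{2n-2}\big(R_n(a)+o(1)\big).$$

With (3) and (6), this gives the lower bounds in (12) and (13).

For $n=2$ and $d=3$, take $\phi=h(p)\,E\cdot v(p)$, with $h$ as in (c). Then $Q[\phi]\le CT^2E^2$. Also $J_E(\phi)\ge cE^2$, because the velocities on the patch span space. This gives the lower bound in the remaining case.

*Upper Bound.* Suppose only that $m_0\le n\le N$ and $j_E\in V_n^{\rm reg}$. Take any $\phi$ with $Q[\phi]\le T^{2n-2}$. Then $Q_m[\phi]\le T^{2(n-m)}$ for every $m$, and (10) gives

$$\|\eta\|\le CT^{n-m_0}.$$

Let $\tau$ be the transfer of a regular collision of order $m\le n$. It is also the transfer throughout some neighborhood $\mathcal U$ of a good collision. There $\Delta\phi=\tau(a)+\Delta\eta$, so (7) gives

$$|\tau(a)|\le C\big(T^{n-m}+T^{n-m_0}\big).\tag{14}$$

Since $j_E$ is a fixed linear combination of such transfers, $j_E(a)$ is bounded. So, therefore, is

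$$J_E(\phi)=Z\,j_E(a)+O(\|\eta\|).\tag{15}$$

This proves the upper bound in (12).

At a threshold the lower bound is unaffected. By (4), the upper bound still holds with $n+1$ in place of $n$.

*The Coefficient.* Let $n=n(E)>m_0$, off threshold. Choose a sequence $T\to0$ and functions $\phi_T$, normalized as above, for which $J_E(\phi_T)^2$ tends to $\limsup T^{2n-2}\sigma(E)$. Now $\|\eta_T\|\to0$.

By (14), $\tau(a_T)$ is bounded for $\tau\in V_n$, and tends to zero for $\tau\in V_{n-1}$. Along a subsequence there is thus an $a_*\in V_{n-1}^\perp$ with $\tau(a_T)\to\tau(a_*)$ for all $\tau\in V_n$.

Restrict $Q_n$ to $|x_i|\le x_{\max}$, and call the result $Q_n'$. By (b), $Q_n'[\eta_T]\to0$. Hence

$$Q_n'[a_T]^{1/2}\le Q_n[\phi_T]^{1/2}+Q'_n[\eta_T]^{1/2}\le1+o(1).$$

The left side depends on $a_T$ only through the finitely many numbers $\tau(a_T)$. Letting $T\to0$ with the help of (a), and then $x_{\max}\to\infty$, we find $R_n(a_*)\le1$. By (15), $J_E(\phi_T)\to j_E(a_*)$. This completes the proof of (13).

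*The Conductivity Tensor.* The spaces $\mathcal E_n=\{E:j_E\in V_n\}$ increase with $n$. Let $n_i$ be the least $n\ge2$ with $\dim\mathcal E_n\ge i$.

The upper bound $CT^{2-2n}$ is uniform over unit vectors in $\mathcal E_n$. The lower bound $cT^{2-2n}$ is uniform over unit vectors perpendicular to $\mathcal E_{n-1}$, where $\mathcal E_1=0$. By the minimax principle, the ordered principal resistivities obey

$$\rho_i\sim T^{1+\lambda_i},\qquad\lambda_i=2n_i-3,\tag{16}$$

off threshold and for $n_i\ge m_0$. Here $\sim$ means that the ratio is bounded above and below.

The familiar $T^2$ laws in three dimensions are special cases. A connected Fermi surface which is open in every direction has $\mathcal A=0$. A compensated metal with closed pockets has $j_E=0$. In both, $n=2$.

## 5. Metallic Indices and the Geometry of Numbers

Given a norm and a lattice of rank $r$, the $i$th successive minimum $\ell_i$ is the least radius of a ball containing $i$ independent lattice vectors. Minkowski's second theorem [11] states that

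$$\frac{2^r}{r!}\le\ell_1\cdots\ell_r\,\frac{\text{volume of the unit ball}}{\text{volume of the unit cell}}\le2^r .\tag{17}$$

*A Convex Pocket.* Let the Fermi sea be a convex body $B$ whose boundary has positive curvature. The slow charges are the components of momentum, and the transfers are reciprocal lattice vectors. The drive is $j_E=\mathcal NE$, with $\mathcal N$ the carrier density.

Every interior point of $B$ is the midpoint of a chord, as one sees by rotating a chord through it. Hence $F+F=2B$. The same chord shows that $F+nB=(n+1)B$, so the sums of $n\ge2$ points of $F$ fill $nB$. Thus $G$ is a transfer of order $n$ exactly when $\|G\|\le n$, in the norm whose unit ball is $B-B$.

If $\|G\|=n$, the outgoing and incoming particles must sit at two points $k_\pm$ with opposite normals, and the collision is not regular. If $\|G\|<n$, write $G=n(z-z')$ with $z,z'\in B$. The point $z$ can vary over an open set. The sums of $n$ points with parallel velocities form a set of dimension $d-1$, which $nz$ can avoid, so a regular collision exists. Therefore

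$$n_i=\lceil\ell_i\rceil ,\tag{18}$$

where the $\ell_i$ are the successive minima of $\Gamma$ in this norm. They exceed 1, since $B$ does not meet its translates. The metal is off threshold precisely when no $\ell_i$ is an integer.

For a sphere in a simple orthorhombic crystal with lattice constants $a_i$, the minima are $\pi/k_Fa_i$. If $k_Fa_i/\pi=0.6,\ 0.4,\ 0.3$, the principal resistivities vary as $T^2$, $T^4$ and $T^6$. No single index describes this metal.

Let $B$ be centrally symmetric and fill a fraction $\nu$ of the zone. Then $B-B$ has $2^d$ times the volume of $B$. Off threshold we have $\lambda_i+1<2\ell_i<\lambda_i+3$, and (17) becomes

$$\prod_{i=1}^d(\lambda_i+1)<\frac{2^d}{\nu}<d!\prod_{i=1}^d(\lambda_i+3).\tag{19}$$

These inequalities involve neither the lattice, nor the shape of the pocket, nor the interaction. Neither constant can be improved. In a rectangular lattice, the first is approached by rounded boxes with the $\ell_i$ just above integers. The second is approached by rounded octahedra or rhombi with the $\ell_i$ just below integers.

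If all the $n_i$ equal some $n>m_0$, then (13) gives the full tensor:

$$\lim_{T\to0}\frac{\rho_{\alpha\beta}}{T^{2n-2}}=\frac{\gamma_n}{\mathcal N^2}\sum_{\|G\|<n}U_n(G)\,G_\alpha G_\beta .\tag{20}$$

Here $U_n(G)=\int d\Pi_0\,W_n$, taken over the collisions with transfer $G$.

*Thermal Conductivity.* Consider the same pocket in $d=3$. The quantity $TK$, with $K$ the thermal conductivity, is given by (3) with an extra factor $Tx$ in the current. The supremum is restricted to $\phi$ which carry no electric current.

By (10) and (15), this restriction forces $|b|\le C\|\eta\|$. The heat current is then at most $CT\|\eta\|\le C\,Q[\phi]^{1/2}$, so $K\le C/T$. Along a direction with $n(E)=n$,

$$\frac{K}{T\sigma}\le C\,T^{2n-4}.\tag{21}$$

The relation $K\sim T\sigma$ of [2] therefore fails whenever $n\ge3$. That nearly conserved momentum suppresses this ratio is known [12]; (18) supplies the power.

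*Onset of a New Index.* Suppose the density is raised so that $\|G\|$ falls to $n-\delta$, with $n\ge3$ and $\delta$ small. We can find how $U_n(G)$ turns on if $W_n$ is the spin sum of the square of a smooth amplitude.

The particles lie near $k_\pm$. Let $q_i$ be their tangential displacements. To leading order, momentum conservation requires $\sum s_iq_i=0$, and sets a positive definite quadratic form in the $q_i$ equal to $\delta$. Under $q_i\to\delta^{1/2}q_i$, the measure scales as $\delta^{(2n-1)(d-1)/2-1}$.

The amplitude is antisymmetric in the incoming particles, and separately in the outgoing ones. In each set, its Taylor expansion is a sum of Slater determinants of monomials in $d-1$ variables, with each monomial used at most twice because of spin. Let $D_n$ be the least total degree of $n$ such monomials. Then $W_n$ scales as $\delta^{2D_n}$, and

$$U_n(G)\sim\delta^{\beta_n},\qquad\beta_n=\tfrac12(2n-1)(d-1)-1+2D_n ,\tag{22}$$

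provided the lowest allowed Taylor term is present. The constraint $\sum s_iq_i=0$ cannot remove that term. It is invariant under a common shift of the outgoing momenta, since $\sum\partial/\partial q_i$ would lower its degree and preserve its antisymmetry.

For $d=3$ we find $\beta_3=6$, $\beta_4=10$ and $\beta_5=14$. The Pauli principle makes these onsets much softer than phase space alone would suggest. The two-body onset has been studied in [13].

*Two Open Sheets.* Take a rectangular lattice, and measure $k_x$ in units of the reciprocal lattice vector. Let the sheets be $k_x=\pm h(k_\perp)$, where $2h$ has mean $\nu$ and ranges over $[\nu_c-w,\nu_c+w]\subset(0,1)$. Thus $\nu$ is the filling and $w$ the warping.

The slow charges are $\frac12\,{\rm sgn}\,k_x$ and $k_x$. A transfer is a pair of integers $(l,g)$, where $l$ is the net number of particles moved from the left sheet to the right. By (5), $j_E\propto E_x\,(1,\nu)$. We take $E$ along $x$.

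At order $n$, $g$ is a sum of $n+l$ values of $h$ minus a sum of $n-l$ values. A necessary condition for the transfer is therefore

$$\|(l,g)\|\equiv\max\Big(|l|,\ \frac{|g-l\nu_c|}{w}\Big)\le n .\tag{23}$$

The transverse momenta allowed by their conservation law form a connected torus. Put $2n-1$ of them at the extrema of $h$, and let the last take the recoil. This shows that the signed sum takes every value within $(n-1)w$ of $l\nu_c$. Hence $|l|\le n$ and $|g-l\nu_c|\le(n-1)w$ are sufficient.

If $\nu$ is irrational, no transfer is parallel to the drive, and two independent ones are needed. So

$$\ell_2\le n(E)<\ell_2+2,\qquad \frac1{2w}\le\ell_1\ell_2\le\frac1w ,\tag{24}$$

where the second pair of inequalities is (17). In particular, $n(E)\ge(2w)^{-1/2}$ at every irrational filling.

This power is the typical one. By the Borel–Cantelli lemma, almost every $\nu$ satisfies $|g-l\nu|\ge c_\theta|l|^{-1-\theta}$ for all $l\ne0$ and each $\theta>0$. Since $|\nu-\nu_c|\le w$, we also have $|g-l\nu|\le2w\|(l,g)\|$. Nonzero vectors with $l=0$ have norm at least $1/w$. For small $w$ it follows that $\ell_1^{2+\theta}\ge c_\theta/2w$, and (24) gives

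$$n(E)=w^{-1/2+o(1)}\qquad(w\to0)\tag{25}$$

at almost every filling.

It is instructive to compare with the rule of [5]. In our notation, that rule takes the least integer exceeding $1/(lw+|l\nu_c-g|)$, for the pseudo-momentum belonging to a fraction $g/l$. Consider $2h=0.56+0.07\cos k_y$ in two dimensions. The best fraction is $1/2$, which gives $1/0.26$, and hence $\sigma\sim T^{-6}$.

However, the only solutions of (23) with $n=4$ are multiples of $(2,1)$, and these cannot cancel the drive $(1,0.56)$. At $n=5$, both $(2,1)$ and $(5,3)$ satisfy the sufficient condition. Hence $n(E)=5$, and the conductivity grows at least as fast as $T^{-8}$.

*Two Valleys.* Finally, take two spherical electron pockets of radius $k_F$ centered at $\pm k_0$. There are $d+1$ slow charges: the valley polarization, and the momentum measured from the valley centers. The transfers are $(l,\,G-2lk_0)$. By the argument used for one pocket, such a transfer occurs at order $n$ exactly when

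$$\max\Big(|l|,\ \frac{|G-2lk_0|}{2k_F}\Big)\le n .$$

Since $j_E\neq0$, the order $n(E)$ lies between $\ell_1$ and $\ell_{d+1}+2$. By (17), the product of the $d+1$ minima is of order $1/\nu$, where $\nu\propto k_F^d$ is the filling.

For almost every $k_0$, the Borel–Cantelli lemma gives $|G-2lk_0|\ge c_\theta|l|^{-1/d-\theta}$ for $l\neq0$. Hence $\ell_1\ge\nu^{-1/(d+1)+o(1)}$. The bound on the product then forces all the minima to have this size, and

$$n(E)=\nu^{-1/(d+1)+o(1)}\qquad(\nu\to0).\tag{26}$$

This is parametrically smaller than the single-pocket value $|G|/2k_F\sim\nu^{-1/d}$. Current in a dilute metal with incommensurate valleys is relaxed by many-particle intervalley collisions, at orders where umklapp scattering within a valley is still forbidden.

## 6. Discussion

The conductivity index of a clean Fermi liquid is fixed by linear algebra. One admits operators in order of increasing dimension, until their transfers can cancel the charges produced by the field. Equations (12) and (13) show that this criterion is exact, and (18), (19), (25) and (26) work out its consequences.

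Two cases are only bounded. At a threshold, we have located $\sigma$ between the laws for $n$ and $n+1$. In two dimensions with $n(E)=2$, we have shown only that $\sigma\le CT^{-4}$. Binary collisions in two dimensions can have infinitely many invariants [14,15], so the slow charges alone cannot decide that case.

Our results concern the limit $T\to0$ at a fixed Fermi surface, without impurities, phonons or pairing. They assume continuous rates, whereas microscopic many-particle amplitudes have poles where a collision splits into two successive real collisions. Transfers add under such a splitting, however. The transfer of a split collision of order $n$ therefore lies in $V_{n-1}$, and does not contribute to (13). If the rates are multiplied by powers of $\log T$, the monotonicity of (3) shows that (12) changes only by powers of $\log T$, and the indices are unaffected.
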